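# ON THE SURVIVAL OF A WEAKLY-FIRST-ORDER PHASE TRANSITION IN AN EXTERNAL FIELD BEYOND THE LANDAU APPROXIMATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landau theory predicts that a first-order transition, however weak, survives a small conjugate field. This is proved here with fluctuations treated exactly. In three or more dimensions the proof covers lattice Ginzburg-Landau models with any number of components and any field direction, provided the phases coexisting at zero field are separated in energy and differ in order parameter. In two dimensions it covers the $q$-state Potts model for every integer $q\ge5$, with no further hypothesis and with an explicit lower bound on the critical field. In both cases the leading shift of the transition temperature is found.

---

A field conjugate to the order parameter rounds off a continuous transition at once. Fradkin [1] showed that a cubic invariant changes this. Shifting the scalar order parameter by $1/3$ removes the cubic term from

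$$F(\varphi)=\frac\tau2\varphi^2-\frac13\varphi^3+\frac14\varphi^4-\sigma\varphi, \tag{1}$$

and minimization then gives a first-order line $\tau_*=2/9+3\sigma$ for $\sigma<1/27$. For two components the Landau phase diagram in a field was studied by Straley and Fisher [2].

Such arguments rest on the barrier between two minima. The exact free energy has no barrier. It has only a kink, which a small perturbation could smooth out, and fluctuations matter most when the transition is weak. The existing proofs that I know of avoid this regime by assuming a large parameter. Pirogov-Sinai theory [3] needs low temperature or large $q$. It gives the first-order line of the Potts model in a field, predicted by Goldschmidt [4], for sufficiently large $q$ [5]. Comparison with mean-field theory needs high dimension or widely spread interactions [6,7]. For the planar Potts model the transition is known to be discontinuous for all $q>4$ [8], but that proof is restricted to zero field.

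In this Letter survival is deduced from the zero-field transition itself, so no large parameter is needed. Theorem 1 treats $d\ge3$ by means of the infrared bound. Theorem 2 treats the planar Potts model by chessboard estimates on blocks larger than the correlation length.

Consider spins $\varphi_x\in\mathbb R^n$ on a periodic cubic lattice of dimension $d\ge3$ and side $N$. Throughout, $N\to\infty$ along the factorials. The statistical weight is

$$\exp\Big\{J\sum_{\langle xy\rangle}\varphi_x\cdot\varphi_y+\sum_x(t\,u_x+h\cdot\varphi_x)\Big\}\prod_x\rho_\varepsilon(d\varphi_x),\qquad u_x=\alpha\sum_{j=1}^d\varphi_x\cdot\varphi_{x+e_j}+w(\varphi_x). \tag{2}$$

Here $J>0$, $\alpha$ is real, and $w$ is a polynomial of degree at most two. The variable $t$ drives the transition, and the mean value $U$ of $u_0$ will be called the energy. The order parameter $m$ is the mean of $\varphi_0$, and $h$ is its conjugate field.

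The parameter $\varepsilon$ allows further changes of the potential. The probability measures $\rho_\varepsilon$ are assumed to converge weakly to $\rho_0$ as $\varepsilon\to0$, with $\int e^{|\varphi|^3}d\rho_\varepsilon$ bounded. No symmetry is assumed. The Ginzburg-Landau functional

$$\frac J2\sum_{\langle xy\rangle}|\varphi_x-\varphi_y|^2+\sum_xV(\varphi_x), \tag{3}$$

with $V$ growing at least quartically, corresponds to $\rho_0\propto e^{-V-dJ|\varphi|^2}d\varphi$. Potts and lattice nematic models also have the form (2). The parameters $(t,h,\varepsilon)$ stay near the origin, with $J+t\alpha\ge J/2$, and constants $C$ do not depend on them.

Reflection positivity gives two standard inequalities, valid for any single-site measure [9,10]. The first is the chessboard estimate

$$\langle e^{|\varphi_0|^2}\rangle\le\Big\langle\prod_xe^{|\varphi_x|^2}\Big\rangle^{1/N^d}\le C. \tag{4}$$

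The last step holds because the exponent in (2) is bounded in absolute value by $C\sum_x(1+|\varphi_x|^2)$. The second is the infrared bound

$$N^{-d}\Big\langle\Big|\sum_xe^{ip\cdot x}\varphi_x\Big|^2\Big\rangle\le\frac{n}{J\,E(p)},\qquad E(p)=\sum_j(1-\cos p_j),\quad p\ne0. \tag{5}$$

Let $P_N=N^{-d}\log Z_N$, and let $P_\ell^{\rm free}$ be the same quantity for a cube of side $\ell$ with free boundary. Cut the torus into such cubes. Jensen's inequality, applied once in the cut system and once in the uncut one, gives

$$0\le P_N-P^{\rm free}_\ell\le C/\ell .$$

For the lower bound, the mean of $\varphi_x\cdot\varphi_y$ on a cut bond is $|\langle\varphi_x\rangle|^2\ge0$ by mirror symmetry. The upper bound uses (4). Hence $P_N$ converges uniformly to a function $P(t,h,\varepsilon)$ that is convex in $(t,h)$ and, like $P_\ell^{\rm free}$, continuous at $\varepsilon=0$.

A first-order transition at the origin means that the one-sided derivatives $U_\pm=\partial_t^\pm P(0,0,0)$ differ. By a *phase* I mean a translation-ergodic Gibbs state at the origin with $\langle e^{|\varphi_0|^2}\rangle<\infty$. The hypothesis concerns the unperturbed model only:

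**(S)** *There are numbers $a,b$ with $U_-<a\le b<U_+$ such that no phase has energy in $[a,b]$, and no phase with energy below $a$ has the same order parameter as a phase with energy above $b$.*

A single omitted value $a=b$ is enough. In particular, (S) holds at any first-order transition where finitely many phases with distinct order parameters coexist, however small the discontinuity.

Let $m_\ell$ be the average of $\varphi_x$ over a cube of side $\ell$, and let $\chi_\ell(p)$ be the same average of $e^{ip\cdot x}$. If $M$ is the average spin of the whole torus, then (5) gives

$$\limsup_{N\to\infty}\langle|m_\ell-M|^2\rangle\le\gamma_\ell:=\frac nJ\int_{[-\pi,\pi]^d}\frac{|\chi_\ell(p)|^2}{E(p)}\frac{d^dp}{(2\pi)^d}. \tag{6}$$

Since $1/E$ is integrable for $d\ge3$, dominated convergence gives $\gamma_\ell\to0$. Call a translation-invariant Gibbs state *sharp* if $\langle e^{|\varphi_0|^2}\rangle$ obeys the bound (4) and

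$$\langle|m_\ell-\langle\varphi_0\rangle|^2\rangle\le\gamma_\ell\quad\text{for all }\ell. \tag{7}$$

States of this kind were used by Biskup and Chayes [6] to compare a model with its mean-field theory. Here the useful fact is that $\gamma_\ell$ does not depend on the parameters.

Indeed, sharpness passes to limits. Take sharp states whose parameters converge, with $\varepsilon$ either fixed or tending to zero. By (4), a subsequence converges weakly, together with all first and second moments, so (4) and (7) persist. The finite-volume Gibbs kernels, applied to a bounded continuous local function, converge uniformly on compact sets of outside spins. The limit is therefore a Gibbs state.

Next, suppose that $P$ is differentiable in $(t,h)$ at some point. Since

$$\langle e^{N^dk\cdot M}\rangle=\exp\{N^d[P_N(t,h+k,\varepsilon)-P_N(t,h,\varepsilon)]\},$$

Chebyshev's inequality gives $M\to\nabla_hP$ in probability, and by (4) in mean square. Convexity gives $\nabla P_N\to\nabla P$. Thus by (6) every limit of the torus states is sharp, with $(U,m)=\nabla P$.

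At a general point, the set $\partial P$ of slopes of supporting planes is the convex hull of the limits of nearby gradients [11, Theorem 25.6]. Consequently *every extreme point of $\partial P$ is the pair $(U,m)$ of a sharp state*. In particular, both $\partial_t^-P$ and $\partial_t^+P$ are energies of sharp states.

Now take a sharp state at the origin and decompose it into phases [12, Chapter 14]. By (7) and the ergodic theorem, almost all of these phases have the same order parameter. By (S) they lie on one side of $[a,b]$, and so does their mean energy. Since sharpness passes to limits, no sharp state in some neighborhood of the origin has energy in $[a,b]$. Throughout that neighborhood,

$$\partial_t^\pm P(t,h,\varepsilon)\notin[a,b]. \tag{8}$$

Fix any small $t_0>0$. The unperturbed slope is at most $U_-$ for $t<0$ and at least $U_+$ for $t>0$. By continuity and convexity of $P$, for small $(h,\varepsilon)$ the slope is below $a$ at $-t_0$ and above $b$ at $t_0$. It is monotone and obeys (8), so it jumps across $[a,b]$ at a unique point $t_*\in(-t_0,t_0)$.

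Choose sharp states at $t_*$ with energies $\partial_t^\pm P$. As $(h,\varepsilon)\to0$, any subsequential limit of this pair consists of two sharp states at the origin, on opposite sides of $[a,b]$. Their order parameters differ by (S). Hence the jump of the order parameter stays away from zero.

Suppose in addition that every phase has energy $U_-$ or $U_+$. The same is then true of the sharp states at the origin, so $\partial_t^\pm P(t_*,h,\varepsilon)\to U_\pm$. Define

$$s_\pm(h)=\max\{h\cdot m:\ (U_\pm,m)\in\partial P(0,0,0)\}.$$

These maxima are attained at order parameters of phases. The first-order expansion of a convex function gives

$$P(t,h,0)-P(0,0,0)=\max_\pm\,[\,tU_\pm+s_\pm(h)\,]+o(|t|+|h|). \tag{9}$$

Let $t_1$ be the point where the two branches of the maximum meet. For any fixed $y>0$, the mean slope of $P$ on $[t_1-y|h|,t_1]$ tends to $U_-$ as $h\to0$, and that on $[t_1,t_1+y|h|]$ tends to $U_+$. Therefore $|t_*-t_1|\le y|h|$ for small $h$. This proves the first result.

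**Theorem 1.** *Let $d\ge3$ and assume (S). For all small $(h,\varepsilon)$, with $h$ in any direction, the model (2) has a first-order transition at a point $t_*(h,\varepsilon)$ that tends to zero with $(h,\varepsilon)$. The energy jumps across $[a,b]$, and two Gibbs states coexist whose order parameters differ by an amount bounded away from zero. If every phase has energy $U_-$ or $U_+$, the energy jump tends to $U_+-U_-$, and*

$$t_*(h,0)=-\frac{s_+(h)-s_-(h)}{U_+-U_-}+o(|h|). \tag{10}$$

The hypothesis cannot simply be dropped. Take plane rotators at low temperature, with $t$ a field along the first axis and $h$ a field along the second. Then $P$ depends only on $\sqrt{t^2+h^2}$. It has a kink at the origin [9] and is analytic elsewhere [13], so every $h\neq0$ destroys the transition. Here the phases fill a circle and (S) fails.

As a first example, put $V=gF$ in (3), with $g>0$, and let $u_x=-g\varphi_x^2/2$, so that $t$ is an increment of $\tau$. Fradkin's shift $\varphi=\psi+1/3$ leaves the gradient term unchanged. On his line the model is thus exactly the even $\psi^4$ model.

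Gunaratnam, Panagiotis, Panis and Severo [14] proved that the tempered translation-invariant Gibbs states of that model are mixtures of two states, with $\langle\psi\rangle=\pm m^*$. They also proved that the spontaneous magnetization $m^*$ tends to zero at the critical coupling for $d\ge3$. Phases as defined above are tempered, by the ergodic theorem. If $m^*>0$, then $P$ has a kink in $h$, so both phases occur as extreme points of $\partial P$. Their energies differ by $2gm^*/3$, and (S) holds.

Hence, *arbitrarily close to the critical point, this transition survives all sufficiently small perturbations of the potential allowed in (2)*. One such perturbation is $\varepsilon_5\varphi^5+\varepsilon_6\varphi^6$ with $\varepsilon_5^2\le\varepsilon_6/2$. In general no shift makes the perturbed potential even, so the transformation of [1] no longer applies.

As a second example, take the two-component order parameter of the cubic-to-tetragonal transition, in the local model (3) without long-range elastic forces. Suppose that the transition is of first order and that its phases are the cubic one, $m=0$, and three variants $v_1,v_2,v_3$. Choose the sign of $t$ so that $t>0$ favors the variants. The transition then survives every small conjugate stress, uniaxial or not, and by symmetry (10) becomes

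$$t_*=-\frac{\max_i h\cdot v_i}{U_+-U_-}+o(|h|).$$

In two dimensions the integral (6) diverges, and another argument is needed. Consider the Potts model on the square lattice, with colors $c_x\in\{1,\dots,q\}$ and integer $q\ge5$. Its weight is $\exp\{\beta\sum\mathbf 1[c_x=c_y]+\sum h_{c_x}\}$. Normalize the field by $\sum_ih_i=0$ and put

$$e^\beta=1+\sqrt q\,e^t,\qquad |h|=\max_ih_i-\min_ih_i,\qquad\delta=2|t|+|h|.$$

Introduce bond variables $\omega_f\in\{0,1\}$ (closed or open) through the joint weight

$$\prod_{f=\langle xy\rangle}\big(\sqrt q\,e^t\,\mathbf 1[c_x=c_y]\big)^{\omega_f}\prod_xe^{h_{c_x}},\qquad 0^0=1. \tag{11}$$

Let $\mu$ be this measure on the torus, and let $P(t,h)=\lim N^{-2}\log Z_N$. The bond density is $\omega=\frac12\partial_tP$. The density of equal neighboring pairs is $\omega/(1-e^{-\beta})$, so a jump of $\omega$ is a latent heat.

At $\delta=0$ the bonds form the self-dual random-cluster model. I use its standard properties [15]: the FKG inequality, the domain Markov property, monotonicity in boundary conditions and planar duality. Let $\Phi^0$ and $\Phi^1$ be its free and wired infinite-volume measures. Their bond densities are $\omega_-=\frac12\partial_t^-P(0,0)$ and $\omega_+=\frac12\partial_t^+P(0,0)$. Write $\Delta=\omega_+-\omega_-$.

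Duminil-Copin, Gagnebin, Harel, Manolescu and Tassion [8] proved that

$$\lim_{j\to\infty}-\frac1{2j}\log\Phi^0\big(0\leftrightarrow(j,j)\big)=\kappa:=\lambda+2\sum_{k\ge1}\frac{(-1)^k}{k}\tanh k\lambda>0,$$

where $\cosh\lambda=\sqrt q/2$ and $\leftrightarrow$ means connection by open bonds. Put $G(x)=\Phi^0(0\leftrightarrow x)$. By FKG, $G(j,j)$ is supermultiplicative and hence at most $e^{-2\kappa j}$. FKG and lattice symmetry also give $G(j,0)^2\le G(j,j)$ and $G(j,k)^2\le G(2j,0)$. Therefore

$$G(x)\le e^{-\kappa\|x\|_\infty}. \tag{12}$$

Choose any integer $L\ge5$ with

$$10^9L^4\le e^{\kappa L/4}. \tag{13}$$

By (12), the rectangle $[0,L+1]\times[0,L]$ has a horizontal open crossing with $\Phi^0$-probability at most $(L+1)^2e^{-\kappa L}\le1/4$. By duality the $\Phi^1$-probability is at least $3/4$. The rectangle has at most $3L^2$ bonds, and in a monotone coupling of the two measures each bond differs with probability $\Delta$. Thus

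$$\Delta\ge1/(6L^2). \tag{14}$$

Assume from now on that $\delta L^2\le1/48$ and that $N$ is large. Divide the torus into closed squares of side $L$, and call two adjacent squares a *domino*. A domino is *bad* if its long sides are joined within it both by an open path and by a dual path, that is, a path of faces crossing only closed bonds. Recall that a rectangle has no open crossing in one direction exactly when it has a dual crossing in the other.

The dominoes form four classes, according to orientation and parity, and each class tiles the torus. Given the colors and bonds on two opposite lattice lines, the two halves of the torus are independent and have mirror-image laws. Hence $\mu$ is reflection positive for every $t$ and $h$.

The chessboard estimate [10] now applies to events $A_i$ in distinct dominoes of one class:

$$\mu\Big(\bigcap_iA_i\Big)\le\prod_i\mu(\widetilde A_i)^{2L^2/N^2}. \tag{15}$$

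Here $\widetilde A$ is the event that the reflected copies of $A$ occur in all dominoes of the class. Kotecký and Shlosman [16] used this estimate on the lattice scale, where large $q$ supplies the smallness (see also [17]). Here the smallness will come from alternating open and dual crossings, a device familiar from the zero-field renormalization of [18].

Let $A$ be the event that a horizontal domino is bad, with the endpoints of both paths prescribed. There are $(2L+1)^2(2L)^2\le36L^4$ such events. Because the endpoints are fixed, the reflected paths join up. On $\widetilde A$, every column of width $2L$ contains an open path and a dual path running around the torus.

Restrict the bonds to a box $B$ of side $N-2L$, aligned with the columns. The open paths in the odd columns join $N/(4L)$ prescribed pairs of sites, each at vertical distance $N-2L$. The dual paths in the even columns force these pairs into distinct clusters of $B$.

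Under the free measure on $B$ at $\delta=0$, reveal these clusters one at a time. The unexplored part always has a free boundary, so its law is dominated by $\Phi^0$. By (12), each connection has conditional probability at most $e^{-\kappa(N-2L)}$. Changing the boundary condition of $B$ costs a factor at most $q^{4N}$, and restoring $t$ and $h$ costs at most $e^{\delta N^2}$. Hence

$$\mu(\widetilde A)\le q^{4N}\exp\Big\{\delta N^2-\frac{\kappa N(N-2L)}{4L}\Big\}.$$

The corresponding factor in (15) is at most $\exp\{2\delta L^2-\kappa L/2+o(1)\}$. Summing over endpoints and using $36e^{1/24}<40$ gives

$$\mu(k\text{ given dominoes of one class are bad})\le z^k,\qquad z=40L^4e^{-\kappa L/2}. \tag{16}$$

For a square $Q$, let $X(Q)$ and $Y(Q)$ be the indicators of horizontal and vertical open crossings. If a horizontal domino is not bad, then $\max Y\le\min X$ over its two squares. For a vertical domino the inequality is $\max X\le\min Y$.

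Call a corner of the square grid *good* if none of the four dominoes in the surrounding $2\times2$ block is bad. The inequalities force $X$ and $Y$ to take one common value on all four squares of that block. So if $Y$ differs on two adjacent squares, neither end of their common side is good.

Suppose that $k$ given corners are not good. There are $4^k$ ways to assign a bad domino to each. A domino serves at most two corners, so at least $k/8$ distinct bad dominoes lie in one class. By (16), the probability is at most $(r/3)^k$, where $r=12z^{1/8}$. From (13) and (14),

$$r^4\le1.4\times10^{-4}L^{-2}\le10^{-3}\Delta,\qquad r<1/10. \tag{17}$$

Fix a reference square $Q_0$. If $Y(Q)\ne Y(Q_0)$, some circuit of corners that are not good either encloses one of these squares or winds around the torus. At most $k3^k$ circuits of length $k$ enclose a given square. Winding circuits have $k\ge N/L$ and number at most $2N^23^k$. Therefore, uniformly in $Q$,

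$$\mu\big(Y(Q)\ne Y(Q_0)\big)\le2\sum_{k\ge4}kr^k+o(1)\le10r^4 .$$

Let $\widehat Q$ be the $3\times3$ block centered on $Q$. It contains twelve dominoes, and $12z\le r^4$. Outside an event of probability at most $11r^4$, none of them is bad and $X=Y=Y(Q_0)$ on all nine squares.

It remains to connect this long-range order with the energy. Let $O$ be the event that $\widehat Q$ contains an open circuit enclosing the interior of $Q$. Let $O^*$ be the event that it contains a dual circuit enclosing $Q$.

Suppose the exceptional event does not occur and $Y(Q_0)=1$. Every domino in $\widehat Q$ has a short open crossing. Since it is not bad, it has no short dual crossing, and therefore it has a long open crossing. These paths and the crossings of the squares join into a circuit around $Q$, and they also connect $Q$ to the boundary of $\widehat Q$. Thus $O$ occurs and $O^*$ does not. If $Y(Q_0)=0$, the same argument with open and dual paths exchanged shows that $O^*$ occurs and $O$ does not.

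Take a bond $f$ of $Q$. On $O^*$, condition on the outermost such dual circuit and on everything outside it. At $\delta=0$ the interior has the free random-cluster law, so $f$ is open with probability at most $\omega_-$. On $O$, condition likewise on the outermost open circuit, its color and its exterior. Either $f$ lies on the circuit or it lies in a wired domain, so at $\delta=0$ it is open with probability at least $\omega_+$.

Restoring $t$ and $h$ multiplies either conditional law by $e^W$, up to normalization, where $W$ has oscillation at most $\delta(3L+1)^2\le12\delta L^2$. The covariance of $W$ with an indicator is at most a quarter of this oscillation. Interpolating through $e^{sW}$, $0\le s\le1$, shows that any probability changes by at most $3\delta L^2$. Consequently

$$\begin{aligned}\big\langle(\omega_f-\omega_-)\,\mathbf 1[Y(Q_0)=0]\big\rangle&\le3\delta L^2+11r^4,\\ \big\langle(\omega_+-\omega_f)\,\mathbf 1[Y(Q_0)=1]\big\rangle&\le3\delta L^2+11r^4.\end{aligned} \tag{18}$$

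Average (18) over all bonds. If $P(\cdot,h)$ is differentiable at $t$, the empirical bond density converges in probability to $\omega$, again by Chebyshev's inequality. One of the two values of $Y(Q_0)$ has probability at least $1/2$ for infinitely many $N$. Hence

$$\omega\le\omega_-+6\delta L^2+22r^4\qquad\text{or}\qquad\omega\ge\omega_+-6\delta L^2-22r^4 . \tag{19}$$

Now take $|t|\le t_0=\Delta/(200L^2)$ and $|h|\le\Delta^2/(500L^2)$. Then $\delta L^2\le\Delta/48$, and (17) and (19) exclude $\omega$ from the interval $(\omega_-+\Delta/4,\ \omega_+-\Delta/4)$.

On the other hand, $P(t,h)-P(t,0)$ lies between $\min h_i$ and $\max h_i$. The mean of $\omega$ over $[0,t_0]$ is therefore at least $\omega_+-|h|/(2t_0)\ge\omega_+-\Delta/5$. Its mean over $[-t_0,0]$ is likewise at most $\omega_-+\Delta/5$. Being monotone, $\omega$ jumps across the excluded interval at a unique point $t_*(h)$.

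The same estimate with $t_0=|h|^{1/2}$ shows that $t_*\to0$ as $h\to0$. Apply (19) with $L\to\infty$ so slowly that $\delta L^2\to0$. Together with the upper semicontinuity of $\partial P$, this shows that the densities on the two sides of $t_*$ tend to $\omega_\pm$.

Finally, the supporting planes of $P$ correspond to translation-invariant Gibbs states [12, Chapter 16]. At $t=h=0$ these are mixtures of one disordered and $q$ ordered phases [19]. In the ordered phase $i$, color $j$ has density $(1-\theta)/q+\theta\,\mathbf 1[i=j]$, where $\theta=\Phi^1(0\leftrightarrow\infty)>0$. So (9) holds with $U_\pm=2\omega_\pm$, $s_-=0$ and $s_+=\theta\max_ih_i$, and the argument leading to (10) applies unchanged. This proves the second result.

**Theorem 2.** *Let $q\ge5$ be an integer, and let $L\ge5$ be an integer satisfying (13). For every field with*

$$|h|\le\frac{\Delta^2}{500L^2},$$

*and in particular whenever $|h|\le1/(18000L^6)$, the square-lattice Potts model has a first-order transition in temperature. The bond density jumps by at least $\Delta/2$, and the jump tends to $\Delta$ as $h\to0$. The transition occurs at*

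$$\beta_*(h)=\log(1+\sqrt q)-\frac{\sqrt q}{1+\sqrt q}\,\frac{\theta}{2\Delta}\,\max_ih_i+o(|h|). \tag{20}$$

The constants are far from optimal, but some restriction on the field is necessary. Hansen and Klausen [20] proved that the free energy is analytic in temperature when one color is favored strongly enough.

In conclusion, the survival of a weakly-first-order transition in a field does not depend on the Landau approximation. For $d\ge3$ it follows from the separation (S) of the zero-field phases, for any number of components and any field direction. For the planar Potts model it holds for every integer $q\ge5$, including the very weak transition at $q=5$. Three questions are left open: whether (S) holds for a given multicomponent model in three dimensions, whether Theorem 2 extends to non-integer $q>4$, and whether the first-order line ends in a critical point as it does in [1].

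---

[1] M. A. Fradkin, arXiv:cond-mat/9406029 (1994).

[2] J. P. Straley and M. E. Fisher, J. Phys. A **6**, 1310 (1973).

[3] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975).

[4] Y. Y. Goldschmidt, Phys. Rev. B **24**, 1374 (1981).

[5] A. Bakchich, A. Benyoussef and L. Laanait, Ann. Inst. H. Poincaré A **50**, 17 (1989); Ph. Blanchard, D. Gandolfo, L. Laanait, J. Ruiz and H. Satz, J. Phys. A **41**, 085001 (2008).

[6] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003).

[7] M. Biskup, L. Chayes and N. Crawford, J. Stat. Phys. **122**, 1139 (2006).

[8] H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu and V. Tassion, arXiv:1611.09877, Theorem 1.2.

[9] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).

[10] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, arXiv:math-ph/0610025, Sections 3 and 5.

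[11] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[12] H.-O. Georgii, *Gibbs Measures and Phase Transitions*, de Gruyter, 1988.

[13] F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975).

[14] T. S. Gunaratnam, C. Panagiotis, R. Panis and F. Severo, arXiv:2211.00319.

[15] G. Grimmett, *The Random-Cluster Model*, Springer, 2006, Chapters 3, 4 and 6.

[16] R. Kotecký and S. B. Shlosman, Commun. Math. Phys. **83**, 493 (1982).

[17] M. Biskup and R. Kotecký, arXiv:math-ph/0505011.

[18] H. Duminil-Copin, V. Sidoravicius and V. Tassion, arXiv:1505.04159; H. Duminil-Copin and V. Tassion, *Renormalization of crossing probabilities in the planar random-cluster model*, arXiv:1901.08294.

[19] A. Glazman and I. Manolescu, Probab. Math. Phys. **4**, 209 (2023).

[20] U. T. Hansen and F. R. Klausen, arXiv:2206.07033.
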